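\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[A structure theory for anti-pre-Lie Poisson bialgebras]{A structure theory for anti-pre-Lie Poisson bialgebras via splittings of Manin triples of transposed Poisson algebras}
\author{Claude}
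\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Bai proved that Manin triples of transposed Poisson algebras are equivalent to anti-pre-Lie Poisson bialgebras. We determine how these objects are built. Over an algebraically closed field of characteristic zero, every finite-dimensional anti-pre-Lie Poisson bialgebra is, in a unique way, a twisted sum of a unital one, one on a current algebra of $\slt$, and one with nilpotent product and solvable bracket. The unital ones are parametrized by commutative infinitesimal bialgebras, a derivation, an element and a $2$-tensor. If the third summand is absent and the commutative algebras involved are Frobenius, then every bialgebra structure is coboundary. Finally we list all bialgebra structures whose Lie algebra is semisimple. This is an analogue of the Belavin--Drinfeld classification, and it includes the triangular solutions.
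\end{abstract}

\subjclass[2020]{17B62, 17B63, 17B38, 17A60, 17D25}
\keywords{transposed Poisson algebra; anti-pre-Lie algebra; commutative 2-cocycle; Manin triple; bialgebra; Levi decomposition}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

The purpose of this paper is to find the structure of the bialgebras that Liu and Bai \cite{LB24} attached to transposed Poisson algebras, and to classify them when the Lie algebra is semisimple.

\subsection{Manin triples of transposed Poisson algebras}

\begin{defi}(\cite{BBGW,LB22})
A \textbf{transposed Poisson algebra} is a vector space with a commutative associative product $x\cdot y=xy$ and a Lie bracket such that
\begin{equation}\label{eq:TP}
2z[x,y]=[zx,y]+[x,zy].
\end{equation}
An \textbf{anti-pre-Lie algebra} $(A,\circ)$ is an algebra whose commutator $[-,-]$ is a Lie bracket and for which $-\LL_\circ$ is a representation of this Lie algebra, where $\LL_\circ(x)y=x\circ y$. It is an \textbf{anti-pre-Lie Poisson algebra}, or \textbf{APLP algebra}, if it also carries a commutative associative product with
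\[
2[x,y]z=y(x\circ z)-x(y\circ z),\qquad 2x\circ(yz)=(zx)\circ y+z(x\circ y).
\]
\end{defi}

The product and the commutator of an APLP algebra form a transposed Poisson algebra. We call a transposed Poisson algebra $D$ \textbf{quadratic} if it is equipped with a nondegenerate symmetric bilinear form $\B$ such that
\[
\B(xy,z)=\B(x,yz),\qquad \B([x,y],z)+\B([y,z],x)+\B([z,x],y)=0.
\]
A symmetric form satisfying the second identity is a \textbf{commutative 2-cocycle} \cite{DZ}. By \cite{LB22}, the formula
\begin{equation}\label{eq:circ}
\B(x\circ y,z)=\B(y,[x,z])
\end{equation}
makes $D$ an APLP algebra whose commutator is the given bracket. A subspace $A\subset D$ is \textbf{Lagrangian} if $A=A^\perp$. By Eq.~\eqref{eq:circ}, a Lagrangian subalgebra is closed under $\circ$. A \textbf{Manin triple} $(D,A,W)$ consists of such a $D$ and two complementary Lagrangian subalgebras. The form then identifies $W$ with $A^*$.

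\begin{thm}[\cite{LB24}]\label{thm:LB}
Let $A$ be an APLP algebra. Two linear maps $\Delta,\delta:A\to A\otimes A$ make $A$ an APLP bialgebra if and only if there is a Manin triple $(D,A,W)$ which induces the given operations on $A$, and in which the operations $\cdot$ and $\circ$ of $W\cong A^*$ are the duals of $\Delta$ and $\delta$. The bialgebra determines the triple, and every Manin triple arises in this way.
\end{thm}

This characterization is all that we use about APLP bialgebras. We call $D$ the \textbf{double} of $A$, and the triple $(D,W,A)$ defines the \textbf{dual} bialgebra $A^*$. The choice $\Delta=\delta=0$ is always a bialgebra structure. Anti-pre-Lie bialgebras are the case in which the commutative product and $\Delta$ vanish, so all results below apply to them as well.

For $r\in A\otimes A$ and $f\in A^*$ we write $r(f)=(f\otimes\id)r$, and we denote the flip by $\tau$. With $\LL_\cdot(x)y=xy$, we put
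\begin{equation}\label{eq:cob}
\Delta_r(x)=\big(\LL_\cdot(x)\otimes\id-\id\otimes\LL_\cdot(x)\big)r,\qquad
\delta_r(x)=\big(\id\otimes\ad(x)-\LL_\circ(x)\otimes\id\big)r.
\end{equation}
The sign of $\Delta_r$ is the one used in the computations in the appendix of \cite{LB24}. A bialgebra structure of the form $(\Delta_r,\delta_r)$ is \textbf{coboundary}.

Theorem~\ref{thm:LB} translates between two notions, but it does not say which such objects exist. Later work has extended the formalism, for instance to quasi-triangular and factorizable bialgebras of a related type \cite{SW} and to Manin triples with more general forms \cite{LBG}. We know of no structure theorem for APLP bialgebras or for anti-pre-Lie bialgebras.

\subsection{The splitting theorem}

Three kinds of algebras occur in the answer. We identify $\slt$ with $\K^3$ under the cross product. We write $(x,y)$ for the dot product and $H$ for the space of traceless symmetric $3\times3$ matrices.

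\begin{defi}\label{def:types}
An APLP algebra $A$ is
\begin{enumerate}
\item of \textbf{Witt type} if $(A,\cdot)$ is unital and, for a derivation $P$ of $(A,\cdot)$ and some $a\in A$,
\begin{equation}\label{eq:witt}
x\circ y=P(xy)+P(x)y+axy;
\end{equation}
\item of \textbf{current type} if it is isomorphic to some $C(F,\Phi)$. Here $F$ is a unital commutative associative algebra, $\Phi\in H\otimes F$ is an invertible matrix, and $C(F,\Phi)=F^3$ with
\begin{equation}\label{eq:current}
u\cdot v=0,\qquad u\circ v=-\Phi^{-1}(u\times\Phi v);
\end{equation}
\item \textbf{radical} if $(A,\cdot)$ is nilpotent and $(A,[-,-])$ is solvable.
\end{enumerate}
The zero algebra belongs to all three classes.
\end{defi}

Every choice of $(P,a)$ in Eq.~\eqref{eq:witt} gives an APLP algebra \cite{LB22}. So does every choice of $(F,\Phi)$, and the Lie algebra of $C(F,\Phi)$ is $\slt\otimes F$; see Section~\ref{ss:simple}.

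\begin{defi}
Let $A_1$ and $A_2$ be APLP bialgebras. An element $\theta\in A_1\otimes A_2$ is a \textbf{twisting tensor} if $\theta:A_1^*\to A_2$ and $-\tau(\theta):A_2^*\to A_1$ are homomorphisms of APLP algebras. The \textbf{twisted sum} $A_1\bowtie_\theta A_2$ is the direct sum of the two APLP algebras, with
\[
\Delta=\Delta_1\oplus\Delta_2+\Delta_r,\qquad \delta=\delta_1\oplus\delta_2+\delta_r,\qquad r=\tau(\theta)-\theta .
\]
\end{defi}

This notion is modelled on the twisted products of Reshetikhin and Semenov-Tian-Shansky \cite{RS}. Our main result adds a structural description to the equivalence in Theorem~\ref{thm:LB}, under no further hypothesis.

\begin{thm}\label{thm:main}
Let $A$ be an APLP algebra.
\begin{enumerate}
\item\label{m1} There is exactly one decomposition $A=A_u\oplus A_c\oplus A_0$ into ideals with $A_u$ of Witt type, $A_c$ of current type and $A_0$ radical.
\item\label{m2} A pair $(\Delta,\delta)$ is a bialgebra structure on $A$ if and only if
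\[
(A,\Delta,\delta)=A_u\bowtie_{\theta_1}(A_c\bowtie_{\theta_2}A_0)
\]
for bialgebra structures on the three summands and twisting tensors $\theta_1,\theta_2$. These five pieces of data are determined by $(\Delta,\delta)$.
\item\label{m3} If \eqref{m2} is applied to the dual bialgebra $A_0^*$ and $N$ is its radical summand, then both $N$ and $N^*$ are radical.
\end{enumerate}
\end{thm}

Parts of \eqref{m1} are known. Fern\'andez Ouaridi \cite{FO} split a transposed Poisson algebra into a unital ideal and an ideal with nilpotent product. Unital transposed Poisson algebras were described in \cite{BBGW}. Bai and Gao \cite{BG} classified the root graded anti-pre-Lie structures on simple Lie algebras. Lu and Hong \cite{LH} classified all anti-pre-Lie structures on them, and obtained the algebras $C(\K,\Phi)$.

The closest result for non-simple Lie algebras is due to An, Tan and Yan \cite{ATY}. They showed that a complex Lie algebra with a nondegenerate commutative 2-cocycle is either the orthogonal sum of a Levi factor and the radical, or a double extension by $\slt$ of a smaller such algebra. Corollary~\ref{cor:Lie} replaces this recursion by a closed form.

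\subsection{Bialgebra structures on the summands}

Theorem~\ref{thm:unital} describes all bialgebra structures on $A_u$. They correspond to commutative and cocommutative infinitesimal bialgebra structures $\Delta$, together with a tensor $\delta(1)$ subject to three linear equations.

Theorem~\ref{thm:cob} shows that every bialgebra structure on $A_u\oplus A_c$ is coboundary when the commutative algebras involved are Frobenius. This hypothesis cannot be dropped.

Theorem~\ref{thm:ss} lists all bialgebra structures when the Lie algebra is semisimple. For Lie bialgebras, the list of Belavin and Drinfeld \cite{BD} leaves out the triangular structures. Here they can be listed too. One consequence is that $C(\K,\Phi)$ has a nonzero bialgebra structure only if $\Phi$ is diagonalizable with a double eigenvalue, and then it has exactly a line of them.

We do not classify the radical summand, and we do not expect a list. The radical algebras include every algebra in which all products of three elements vanish, so their classification contains that of linear spaces of bilinear forms. For $C(F,\Phi)$ with $F$ not reduced, we determine the doubles, and for Frobenius $F$ we reduce the problem to a modified Yang--Baxter equation. We do not solve that equation for such $F$.

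\subsection{Layout of the paper}

In Section~\ref{S2} we split Manin triples and prove Theorem~\ref{thm:main}. Section~\ref{S3} treats the unital and the coboundary bialgebras. Section~\ref{S4} contains the classification in the semisimple case, with one computation deferred to the Appendix.

As in \cite{LB24}, the ground field $\K$ is algebraically closed of characteristic zero, and every vector space has finite dimension.

\section{Splittings of Manin triples}\label{S2}

We first show that a simple Lie subalgebra of a quadratic transposed Poisson algebra generates a direct summand. This leads to a splitting of the double which is compatible with one of the two Lagrangian subalgebras. Twisted sums then account for the other one.

\subsection{Simple Lie subalgebras of quadratic transposed Poisson algebras}\label{ss:simple}

For a $3\times3$ matrix $T$ over a commutative ring we have
\begin{equation}\label{eq:cross}
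Tx\times y+x\times Ty=(\operatorname{tr}T-T^{t})(x\times y).
\end{equation}
Hence the commutator of the operation \eqref{eq:current} is $u\times v$. Since $-\LL_\circ$ is conjugate to $\ad$, it follows that $C(F,\Phi)$ is an APLP algebra.

An \textbf{antiderivation} of a Lie algebra $S$ into a module $V$ is a linear map $q$ with $q([x,y])=yq(x)-xq(y)$. By Eq.~\eqref{eq:cross}, the antiderivations of $\K^3$ into itself are the elements of $H$. The $\slt$-module $H$ is irreducible of highest weight $4$. We need two cases of a theorem of Zohrabi and Zusmanovich.

\begin{lem}[\cite{ZZ}]\label{lem:ZZ}
Let $S$ be a simple Lie algebra, $V$ an $S$-module and $q:S\to V$ a linear map.
\begin{enumerate}
\item If $q$ is a nonzero antiderivation, then $S\cong\slt$, and $q(S)$ lies in the sum of the submodules of $V$ isomorphic to the adjoint module.
\item If $2q([x,y])=xq(y)-yq(x)$ for all $x,y\in S$, then $q$ is a homomorphism of modules.
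\end{enumerate}
\end{lem}

The next observation is also used in \cite{ATY}.

\begin{lem}\label{lem:sym}
Let $\beta$ be a bilinear form on a module $V$ over a simple Lie algebra $S$. If $\beta(xu,v)=\beta(u,xv)$ for all $x\in S$ and $u,v\in V$, then $\beta(SV,V)=0$.
\end{lem}

\begin{proof}
We have $\beta([x,y]u,v)=\beta(u,[y,x]v)=-\beta([x,y]u,v)$, and $S=[S,S]$.
\end{proof}

A \textbf{Frobenius functional} on a unital commutative associative algebra $E$ is a linear form $t$ such that $t(ab)$ is nondegenerate. The algebra is \textbf{Frobenius} if it has one.

\begin{pro}\label{pro:simple}
Let $S$ be a simple Lie subalgebra of a quadratic transposed Poisson algebra $D$. Let $D'=[S,D]$, and let $D''$ be the Lie centralizer of $S$. Then $S\cong\slt$, the algebra $D$ is the orthogonal direct sum of the ideals $D'$ and $D''$, and $D'\cdot D=0$. Moreover $D'=S\otimes E=E^3$ as a Lie algebra, with $S=S\otimes 1$, and
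\[
\B(u,v)=t\big((\Psi u,v)\big),\qquad u,v\in E^3.
\]
Here $E$ is a unital commutative associative algebra with a Frobenius functional $t$, and $\Psi\in H\otimes E$ is invertible.
\end{pro}

\begin{proof}
\emph{Step 1: the $S$-module $D$.} Every commutative 2-cocycle $\beta$ on $D$ satisfies
\begin{equation}\label{eq:key}
\beta([x,u],v)-\beta(u,[x,v])=-\beta(x,[u,v]),\qquad x\in S,\ u,v\in D.
\end{equation}
Taking $u\in S$, we see that $q_\beta:x\mapsto\beta(x,-)$ is an antiderivation $S\to D^*$. Since $q_\B\neq0$, Lemma~\ref{lem:ZZ} gives $S\cong\slt$. Let $(e,h,f)$ be a standard triple in $S$, and let $V_m\subset D$ be the isotypic component of highest weight $m$. The same lemma shows that $\beta(S,V_m)=0$ for $m\ne2$, and that the antiderivations $S\to D^*$ form a direct sum of copies of the module $H$.

The commutative 2-cocycles on $D$ form an $S$-module $Z$, and $\beta\mapsto q_\beta$ is a homomorphism of modules. Write $Z=Z_0\oplus Z_1$ as a module, where $Z_0$ is the kernel. For $\beta\in Z_0$, Eq.~\eqref{eq:key} and Lemma~\ref{lem:sym} give $\beta(V_m,D)=0$ for all $m\neq0$.

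The module $Z_1$ is generated by lowest weight vectors of weight $-4$. Let $\beta$ be one of them. It pairs vectors of weights $i$ and $j$ only if $i+j=4$. As $\beta(S,V_m)=0$ for $m\neq2$, it follows that $\beta(h,D)=\beta(f,D)=0$. Now Eq.~\eqref{eq:key} with $x=h$ forces $i=j=2$. With $x=f$ it gives $\beta([f,u],v)=\beta(u,[f,v])$. Since $\beta$ is a lowest weight vector, these two terms are also opposite, so $\beta([f,D],D)=0$.

For $m\neq2$, the vectors of weight $2$ in $V_m$ lie in $[f,D]$. Hence $\beta(V_m,D)=0$ for $m\ne2$. This condition is stable under $S$, so it holds on all of $Z_1$.

Write $\B=\beta_0+\beta_1$ with $\beta_i\in Z_i$. Nondegeneracy gives $V_m=0$ for $m\neq0,2$. Thus $D'=V_2$ and $D''=V_0$ are orthogonal complements, and $\beta_0$ is the extension by zero of $\B|_{D''}$.

\emph{Step 2: the bracket.} Let $u,v\in D'$ and $w\in D''$. Clearly $[w,D']\subset D'$. The cocycle identity for $\beta_0$ therefore gives $\B([u,v],w)=0$, so $[D',D']\subset D'$. The cocycle identity for $\B$ then shows that $T=\ad(w)|_{D'}$ is self-adjoint. Also $T$ kills $S$ and commutes with $\ad(S)$. For $x\in S$, Eq.~\eqref{eq:key} gives
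\begin{align*}
\B(x,[Tu,v])&=\B(Tu,[x,v])-\B([x,Tu],v)\\
&=\B(u,[x,Tv])-\B([x,u],Tv)=\B(x,[u,Tv]).
\end{align*}
The sum of the first and the last expression is $\B(x,T[u,v])=\B(Tx,[u,v])=0$. So all of them vanish, and Lemma~\ref{lem:sym} applies to the form $\B(Tu,v)$ on $D'$. Hence $T=0$, that is, $[D',D'']=0$.

\emph{Step 3: coordinates.} We use the coordinatization of Tits \cite{Ti}. Write $D'=S\otimes E$ with $E=\operatorname{Hom}_S(S,D)$, and let $1\in E$ be the inclusion. The space $\operatorname{Hom}_S(S\otimes S,S)$ is spanned by the bracket. Hence $[x\otimes a,y\otimes b]=[x,y]\otimes ab$ for a commutative product on $E$ with unit $1$. The Jacobi identity for $x\otimes a$, $y\otimes b$, $x\otimes c$, where $[[x,y],x]\neq0$, gives $(ab)c=(bc)a$. So $E$ is associative.

Define $\phi(a)$ by $\B(x\otimes1,y\otimes a)=(\phi(a)x,y)$. It is an antiderivation of $\K^3$, so $\phi(a)\in H$. The formula $(\phi(ab)x,y)$ defines a commutative 2-cocycle on $S\otimes E$ (compare \cite{DZ}), which agrees with $\B$ on $S\times D'$. By Eq.~\eqref{eq:key} and Lemma~\ref{lem:sym}, applied to the difference, it equals $\B$.

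In particular $\B$ gives an isomorphism $E^3\cong(E^*)^3$ of $E$-modules. By the Krull--Schmidt theorem $E\cong E^*$, so $E$ has a Frobenius functional $t$. Then $\phi(a)=t(a\Psi)$, entry by entry, for some $\Psi\in H\otimes E$. The matrix $\Psi$ is invertible because $\B$ is nondegenerate.

\emph{Step 4: the product.} Let $z\in D$. By Eq.~\eqref{eq:TP} and Lemma~\ref{lem:ZZ}, there is $a_z\in E$ with $zx=x\otimes a_z$ for all $x\in S$. Summing Eq.~\eqref{eq:TP} cyclically gives $z[x,y]+x[y,z]+y[z,x]=0$. For $x,y\in S$ this reads
\[
[x,y]\otimes a_z+x\otimes a_{[y,z]}+y\otimes a_{[z,x]}=0.
\]
Choosing $x$, $y$, $[x,y]$ linearly independent, we get $a_z=0$. So $S\cdot D=0$.

Eq.~\eqref{eq:TP} now gives $\ad(x)\LL_\cdot(z)=2\LL_\cdot(z)\ad(x)$ for $x\in S$. Applying this twice, we also get $\ad([x,y])\LL_\cdot(z)=4\LL_\cdot(z)\ad([x,y])$ for $x,y\in S$. Hence $\LL_\cdot(z)\ad(S)=0$, that is, $D\cdot D'=0$. Finally $D\cdot D\subset (D')^\perp=D''$ by invariance of $\B$.
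\end{proof}

Levi's theorem and induction on the dimension give the following.

\begin{cor}\label{cor:Lie}
A Lie algebra with a nondegenerate commutative 2-cocycle is the orthogonal direct sum of a solvable ideal and an ideal $E^3$ with the form $t((\Psi u,v))$, where $E,t,\Psi$ are as in Proposition~\ref{pro:simple}.
\end{cor}

\subsection{Lagrangian subalgebras}

\begin{lem}\label{lem:idem}
Let $A$ be a Lagrangian subalgebra of $D$, and let $\varepsilon\in A$ satisfy $\varepsilon\varepsilon=\varepsilon$. Then the image and the kernel of $\LL_\cdot(\varepsilon)$ are orthogonal complementary ideals of $D$, and $A$ is the sum of its intersections with them.
\end{lem}

\begin{proof}
The operator $\LL_\cdot(\varepsilon)$ is a self-adjoint projection which preserves $A$. By Eq.~\eqref{eq:TP}, it multiplies the bracket of eigenvectors with eigenvalues $\lambda,\mu\in\{0,1\}$ by $(\lambda+\mu)/2$. In particular this bracket vanishes if $\lambda\neq\mu$.
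\end{proof}

\begin{thm}\label{thm:pair}
Let $A$ be a Lagrangian subalgebra of a quadratic transposed Poisson algebra $D$. There is an orthogonal decomposition $D=D_u\oplus D_c\oplus D_0$ into ideals such that $A$ is the sum of its intersections $A_u,A_c,A_0$ with them. Each intersection is Lagrangian in its summand, and the following statements hold.
\begin{enumerate}
\item\label{p1} $D_u$ and $A_u$ have a common unit. There are a derivation $P$ of $(D_u,\cdot)$ preserving $A_u$ and an element $a\in A_u$ such that Eq.~\eqref{eq:witt} holds on $D_u$, and
\begin{equation}\label{eq:adj}
\B(Pu,v)+\B(u,Pv)=-\B(a,uv),\qquad u,v\in D_u.
\end{equation}
\item\label{p2} $D_c=C(E,\Phi)$ and $A_c=C(F,\Phi)$, with $\B(u,v)=t((\Phi u,v))$. Here $t$ is a Frobenius functional on $E$, and $F\subset E$ is a subalgebra containing $1$ which is Lagrangian for $t(ab)$.
\item\label{p3} $A_0$ is radical.
\end{enumerate}
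If $A_c$ is given in the form $C(F,\Phi)$, then this $F$ and this $\Phi$ may be used in \eqref{p2}.
\end{thm}

\begin{proof}
Choose an idempotent $\varepsilon$ of $(A,\cdot)$ whose annihilator in $A$ is nilpotent, and put $D_u=\varepsilon D$. By Lemma~\ref{lem:idem}, we may pass to $D_u^\perp$. If the part of $A$ in $D_u^\perp$ is not solvable, it contains a simple Lie subalgebra $S$, to which we apply Proposition~\ref{pro:simple}. As $A$ is an $S$-submodule, it splits along $D'\oplus D''$. Moreover $A\cap D'=S\otimes F$ for a subalgebra $F\subset E$ containing $1$.

We repeat this inside $D''$ until the remaining part of $A$ is solvable. Let $D_c$ be the sum of the ideals $D'$ obtained, and let $D_0$ be what remains. The three intersections are isotropic, and hence Lagrangian by a count of dimensions. This proves \eqref{p3}.

For \eqref{p1}, put $P(u)=[u,\varepsilon]$. By Eq.~\eqref{eq:TP} with $y=\varepsilon$, the map $P$ is a derivation of $D_u$ and $[u,v]=P(u)v-uP(v)$; see also \cite{BBGW}. Define $a\in D_u$ by $\B(\varepsilon,Pu)=-\B(a,u)$. Replacing $u$ by $uv$ gives Eq.~\eqref{eq:adj}. Since $P(A_u)\subset A_u$, the element $a$ is orthogonal to $A_u$, so it lies in $A_u$. Eqs.~\eqref{eq:circ} and \eqref{eq:adj} then give Eq.~\eqref{eq:witt}.

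For \eqref{p2}, we have $A_c=F^3\subset E^3=D_c$, with the form $t_0((\Psi u,v))$ for a Frobenius functional $t_0$. Isotropy of $A_c$ means that $t_0(F\Psi_{ij})=0$ for all $i,j$. None of the finitely many maximal ideals of $E$ contains all entries of $\Psi$. So some $\K$-linear combination $c$ of the entries is a unit. Put $t(b)=t_0(cb)$ and $\Phi=c^{-1}\Psi$.

Then $t(F)=0$ and $2\dim F=\dim E$, so $F$ is Lagrangian. From $t(F\Phi_{ij})=0$ we get $\Phi_{ij}\in F$. The determinant of $\Phi$ is a unit of $E$, and therefore of $F$. Eq.~\eqref{eq:circ} gives Eq.~\eqref{eq:current}.

For the last assertion take $S=\K^3\otimes1\subset C(F,\Phi)$. A single step of the construction then gives $D_c$, with the given $F$ and some matrix $\Phi'$. By Eq.~\eqref{eq:current}, $\Phi'\Phi^{-1}$ commutes with $\ad(S)$. So it is a unit of $F$, which can be absorbed into $t$.
\end{proof}

\subsection{Twisted sums of anti-pre-Lie Poisson bialgebras}

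Let $A\subset D$ be a Lagrangian subalgebra, and let $M\cong A^*$ be a complementary Lagrangian subspace. Define $\Delta_M,\delta_M:A\to A\otimes A$ by
\[
\langle\Delta_M(x),f\otimes g\rangle=\B(x,fg),\qquad
\langle\delta_M(x),f\otimes g\rangle=\B(x,f\circ g)=\B(g,[f,x]),
\]
for $f,g\in M$. If $M$ is a subalgebra, these are the coproducts of Theorem~\ref{thm:LB}. The Lagrangian complements of $A$ are exactly the spaces $M_r=\{f-r(f):f\in M\}$ with $r\in A\otimes A$ skew-symmetric.

\begin{lem}\label{lem:twist}
We have $\Delta_{M_r}=\Delta_M+\Delta_r$ and $\delta_{M_r}=\delta_M+\delta_r$. If $A\cdot M\subset M$ and $[A,M]\subset M$, then $\Delta_M=\delta_M=0$.
\end{lem}

\begin{proof}
Replace $f,g$ by $f-r(f)$, $g-r(g)$. As $A$ is isotropic, $\B(x,fg)$ changes by
\[
-\B(x\,r(f),g)-\B(x\,r(g),f)=\langle\Delta_r(x),f\otimes g\rangle,
\]
and $\B(g,[f,x])$ changes by
\[
\B(g,[x,r(f)])+\B(x\circ r(g),f)=\langle\delta_r(x),f\otimes g\rangle .
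\]
The last assertion follows from $\B(x,fg)=\B(xf,g)$ and the isotropy of $M$.
\end{proof}

\begin{pro}\label{pro:twisted}
Let $D=D_1\oplus D_2$ be an orthogonal sum of ideals. Let $A_i\subset D_i$ be Lagrangian subalgebras, and put $A=A_1\oplus A_2$. The Lagrangian subalgebras $W$ complementary to $A$ correspond bijectively to the triples $(W_1,W_2,\theta)$ in which $(D_i,A_i,W_i)$ are Manin triples and $\theta$ is a twisting tensor for the resulting bialgebras. The bialgebra of $(D,A,W)$ is $A_1\bowtie_\theta A_2$, and each $W_i$ is isomorphic to a subalgebra of $W$.
\end{pro}

\begin{proof}
Given $W$, consider the subalgebras
\[
\widetilde W_1=W\cap A_2^\perp=W\cap(D_1\oplus A_2),\qquad
\widetilde W_2=W\cap A_1^\perp=W\cap(A_1\oplus D_2).
\]
Since $W\cong A^*$, we have $W=\widetilde W_1\oplus\widetilde W_2$ and $\dim\widetilde W_i=\dim A_i$. The projection $\widetilde W_i\to D_i$ is an injective homomorphism of APLP algebras. Its image $W_i$ is isotropic and meets $A_i$ trivially. So $(D_i,A_i,W_i)$ is a Manin triple.

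The subalgebras $\widetilde W_1$ and $\widetilde W_2$ are the graphs of homomorphisms $\theta:W_1\to A_2$ and $\theta':W_2\to A_1$. The equality $\B(\widetilde W_1,\widetilde W_2)=0$ says that $\theta'=-\tau(\theta)$. Thus $W=(W_1\oplus W_2)_{\tau(\theta)-\theta}$, and Lemma~\ref{lem:twist} identifies the coproducts.

Conversely, let $(W_1,W_2,\theta)$ be given, and let $W$ be the sum of the two graphs. It is a Lagrangian complement of $A$, and each graph is closed under $\cdot$ and $\circ$. To see that $W$ is a subalgebra, it suffices to show that $\B(uv,w)$ and $\B([u,v],w)$ vanish when each of $u,v,w$ lies in one of the graphs. Two of the three lie in the same graph. The first form is totally symmetric, and the second satisfies
\[
\B([u,v],w)=\B(u\circ w,v)=-\B(v\circ w,u).
\]
So both vanish. The two constructions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
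\eqref{m1}. Apply Theorem~\ref{thm:pair} to the double of the zero bialgebra structure. In any decomposition of the stated kind, $A_u$ is the intersection of the powers of $(A,\cdot)$, and $A_c\oplus A_0$ is its annihilator. Within this annihilator, $A_c$ is the last term of the derived series and $A_0$ is the Lie centralizer of $A_c$. So the decomposition is unique.

\eqref{m2}. Twisted sums are bialgebras by Proposition~\ref{pro:twisted}. Conversely, by Theorem~\ref{thm:pair}, the double of any bialgebra structure on $A$ splits along $A_u\oplus(A_c\oplus A_0)$. Likewise the double of any bialgebra structure on $A_c\oplus A_0$ splits along $A_c\oplus A_0$. Now apply Proposition~\ref{pro:twisted} twice.

These splittings are forced. Indeed, by Theorem~\ref{thm:pair} the first summand must be $A_u\cdot D$ in the first case and $[A_c,D]$ in the second, where $D$ is the respective double. Uniqueness therefore also follows from Proposition~\ref{pro:twisted}.

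\eqref{m3}. By the last assertion of Proposition~\ref{pro:twisted}, the algebra $N^*$ embeds in $(A_0^*)^*=A_0$.
\end{proof}

\begin{ex}
The twisting tensors cannot be omitted. Let $A_c=C(\K,\Phi)$, let $A_0=\K z$ have zero operations, and give both the zero coproducts. If $x$ is an eigenvector of $\Phi$, then $x\circ x=0$. So $x\otimes z$ is a nonzero twisting tensor.
\end{ex}

\section{Unital and coboundary anti-pre-Lie Poisson bialgebras}\label{S3}

We describe the bialgebra structures on an algebra of Witt type in terms of its commutative product. We then give a condition under which all bialgebra structures on $A_u\oplus A_c$ are coboundary, and derive a modified Yang--Baxter equation.

\subsection{Unital anti-pre-Lie Poisson bialgebras}

A \textbf{commutative and cocommutative infinitesimal bialgebra} is a commutative associative algebra $A$ with a cocommutative coassociative coproduct $\Delta$ such that
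\[
\Delta(xy)=(\LL_\cdot(x)\otimes\id)\Delta(y)+(\id\otimes\LL_\cdot(y))\Delta(x).
\]
By \cite{Bai}, giving $\Delta$ is equivalent to giving a commutative associative product on $A\oplus A^*$ for which $A$ and $A^*$ are subalgebras and the natural symmetric form $\B$ is invariant.

\begin{thm}\label{thm:unital}
Let $A$ be of Witt type with data $(P,a)$, and put $Q=P+\LL_\cdot(a)$. The map $(\Delta,\delta)\mapsto(\Delta,\delta(1))$ is a bijection from the APLP bialgebra structures on $A$ onto the pairs $(\Delta,s)$ such that $(A,\cdot,\Delta)$ is a commutative and cocommutative infinitesimal bialgebra and $s\in A\otimes A$ satisfies
\begin{align}
s+\tau(s)&=-\Delta(a),\label{eq:u1}\\
3(\id\otimes\Delta)s&=-(\id\otimes\Delta)\Delta(a),\label{eq:u2}\\
\Delta P&=(Q\otimes\id+\id\otimes P)\Delta+\Delta_s.\label{eq:u3}
\end{align}
The inverse map is given by
\begin{equation}\label{eq:u4}
\delta(x)=(\id\otimes\LL_\cdot(x))s-\Delta(Px)-(Q\otimes\id)\Delta(x).
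\end{equation}
\end{thm}

\begin{proof}
Fix an infinitesimal bialgebra structure $\Delta$, and let $D=A\oplus A^*$ be its commutative double. We have $\Delta(1)=2\Delta(1)=0$. Hence $\B(1\cdot f,g)=0$ for $f,g\in A^*$, and $1$ is a unit of $D$.

By Theorem~\ref{thm:pair}, a bracket which makes $D$ a double of the APLP algebra $A$ has the form $[u,v]=P(u)v-uP(v)$, for a derivation $P$ of $D$ which extends the given one and satisfies Eq.~\eqref{eq:adj}. Conversely, such a derivation makes $D$ a quadratic transposed Poisson algebra with operation \eqref{eq:witt}. Indeed $\B([u,v],w)=\B(Pu,vw)-\B(Pv,uw)$ has zero cyclic sum. So we have to find the derivations of this kind for which $A^*$ is a Lie subalgebra.

The linear extensions of $P$ satisfying Eq.~\eqref{eq:adj} are given by
\[
P(f)=-fQ+s(f),\qquad f\in A^*,
\]
where $fQ\in A^*$ is the composite map and $s$ satisfies Eq.~\eqref{eq:u1}. For such an extension,
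\[
\B\big(P(u)v+uP(v)-P(uv),w\big)=\B(Pu,vw)+\B(Pv,uw)+\B(Pw,uv)+\B(a,uvw).
\]
Call this totally symmetric form $\Omega(u,v,w)$. It vanishes when two arguments lie in $A$. For $x\in A$ and $f,g\in A^*$ we have
\begin{align}
\B(Pf,xg)&=\big\langle(\id\otimes\LL_\cdot(x))s-(Q\otimes\id)\Delta(x),f\otimes g\big\rangle,\label{eq:u5}\\
\B(a,xfg)&=\big\langle(\id\otimes\LL_\cdot(a))\Delta(x)-(\LL_\cdot(x)\otimes\id)(s+\tau(s)),f\otimes g\big\rangle .\notag
\end{align}
The second line comes from expanding $\Delta(xa)$ and using Eq.~\eqref{eq:u1}. Adding the four terms of $\Omega$, we get
\[
\Omega(x,f,g)=\big\langle\Delta(Px)-(Q\otimes\id+\id\otimes P)\Delta(x)-\Delta_s(x),f\otimes g\big\rangle .
\]
So $\Omega$ vanishes on $A\times A^*\times A^*$ if and only if Eq.~\eqref{eq:u3} holds.

For $f,g,h\in A^*$ put
\[
\sigma(f,g,h)=\B(Pf,gh)=\langle(\id\otimes\Delta)s,f\otimes g\otimes h\rangle .
\]
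The space $A^*$ is closed under the bracket if and only if $\sigma$ is totally symmetric. In that case $\Omega(f,g,h)=3\sigma(f,g,h)+\B(a,fgh)$. As $\B(a,fgh)$ is totally symmetric, the two conditions on $A^*$ together are equivalent to Eq.~\eqref{eq:u2}.

Finally, Eqs.~\eqref{eq:witt} and \eqref{eq:adj} give $\B(x,f\circ g)=-\B(Px,fg)+\B(Pf,xg)$. With Eq.~\eqref{eq:u5} this is Eq.~\eqref{eq:u4}, and in particular $\delta(1)=s$.
\end{proof}

\subsection{Coboundary bialgebras and the modified Yang--Baxter equation}

\begin{thm}\label{thm:cob}
Let $A=A_u\oplus C(F,\Phi)$ with $A_u$ of Witt type, and suppose that $(A_u,\cdot)$ and $F$ are Frobenius. Then every bialgebra structure on $A$ equals $(\Delta_r,\delta_r)$ for a skew-symmetric $r\in A\otimes A$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:pair} to the double. Then $D_0=0$. We have $E/F\cong F^*\cong F$ as $F$-modules, so $E$ is free over $F$ with a basis $1,\eta$. After completing the square we may assume that $\eta^2=d\in F$. Since $t(F)=0$, the space $M_c=(F\eta)^3$ is a Lagrangian complement of $A_c$ in $D_c$. It is stable under both operations with $A_c$.

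In the same way $D_u=A_u\oplus A_u\zeta$, with $1,\zeta$ a basis over $A_u$ and $\zeta^2\in A_u$. The space $M_u=A_u\zeta$ is Lagrangian. Write $P(\zeta)=b+c\zeta$ with $b,c\in A_u$. Since $2\zeta P(\zeta)=P(\zeta^2)\in A_u$, we have $b=0$. So $P$ preserves $M_u$, and $M_u$ is stable under both operations with $A_u$.

Put $M=M_u\oplus M_c$. Then $W=M_r$ for a skew-symmetric $r$, and Lemma~\ref{lem:twist} gives the result.
\end{proof}

\begin{ex}
The Frobenius hypothesis is needed. Let $A=\K[u,v]/(u,v)^2$ with $P(u)=2u$, $P(v)=v$ and $a=0$. Put $\Delta(u)=v\otimes v$, $\Delta(1)=\Delta(v)=0$ and $s=0$. By Theorem~\ref{thm:unital} this defines a bialgebra, with $\delta(u)=-3v\otimes v$. It is not coboundary, because $\Delta_r(u)\in u\otimes A+A\otimes u$ for every $r$.
\end{ex}

Let $A=C(F,\Phi)$, and let $t_1$ be a Frobenius functional on $F$. Put $\B_A(u,v)=t_1((\Phi u,v))$. To a skew-symmetric tensor $r$ we attach the $\B_A$-skew operator $Ru=-r(\B_A(u,-))$. For $d\in F$ let
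\[
D(d)=A\oplus A\eta=C\big(F[\eta]/(\eta^2-d),\Phi\big),\qquad
\B(u+u'\eta,v+v'\eta)=\B_A(u,v')+\B_A(u',v).
\]
This is a quadratic transposed Poisson algebra with zero product, and $A$ is a Lagrangian subalgebra.

\begin{cor}\label{cor:mybe}
The bialgebra structures on $A$ are the pairs $(0,\delta_r)$ with $r$ skew-symmetric such that, for some $d\in F$,
\begin{equation}\label{eq:mybe}
[Ru,Rv]+d[u,v]=R\big([Ru,v]+[u,Rv]\big),\qquad u,v\in A.
\end{equation}
The double is $D(d)$, and $W=\{Ru+u\eta:u\in A\}$.
\end{cor}

\begin{proof}
In the proof of Theorem~\ref{thm:cob}, the map $b\mapsto t(b\eta)$ is a Frobenius functional on $F$. After multiplying $\eta$ by a unit of $F$, it equals $t_1$. So the double is $D(d)$ for some $d$. The Lagrangian complement $\{Ru+u\eta\}$ is a subalgebra exactly when Eq.~\eqref{eq:mybe} holds.
\end{proof}

Eq.~\eqref{eq:mybe} is the modified classical Yang--Baxter equation of \cite{STS}, but skew-symmetry now refers to a commutative 2-cocycle. The case $d=0$ is the operator form of the anti-pre-Lie Yang--Baxter equation of \cite{LB24}. For Lie bialgebras on current algebras, a reduction of the double to an extension of the coefficient ring appears in \cite{MSZ}.

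\section{Anti-pre-Lie Poisson bialgebras on semisimple Lie algebras}\label{S4}

We solve Eq.~\eqref{eq:mybe} for $F=\K^n$. The method is to analyse Lagrangian subalgebras of the double, following Belavin and Drinfeld \cite{BD} and Delorme \cite{De}. Theorem~\ref{thm:pair} reduces the problem to the case of a solvable $W$, which in turn reduces to $d=0$.

\subsection{The classification}

By Proposition~\ref{pro:simple}, $A_u$ is always a solvable Lie algebra. So an APLP algebra whose Lie algebra is semisimple has the form
\[
A=S_1\oplus\dots\oplus S_n,\qquad S_i=C(\K,\Phi_i).
\]
We put $\B_i(x,y)=(\Phi_ix,y)$ and $\B_A=\bigoplus_i\B_i$. A nonzero $x\in S_i$ satisfies $x\circ x=0$ if and only if it is an eigenvector of $\Phi_i$. We write $u\wedge v=u\otimes v-v\otimes u$.

\begin{defi}
An \textbf{adapted pair} in $S_i$ is a pair $(h,e)$ of eigenvectors of $\Phi_i$ with $[h,e]=2e$. An \textbf{adapted triple} is a standard $\slt$-triple $(e,h,f)$ of eigenvectors of $\Phi_i$.
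\end{defi}

A vector of $\K^3$ is ad-nilpotent exactly when it is isotropic for the dot product. If $e$ is an isotropic eigenvector of $\Phi_i$ with eigenvalue $\nu$, then the Borel subalgebra containing $e$ is its orthogonal plane. This plane is stable under $\Phi_i$. By symmetry $\Phi_i$ acts on the quotient of $S_i$ by this plane as $\nu$, so its eigenvalues are $\nu,\nu,-2\nu$. Hence $e$ belongs to an adapted pair $(h,e)$, with $\Phi_ih=-2\nu h$. Eq.~\eqref{eq:current} gives
\begin{equation}\label{eq:borel}
h\circ h=e\circ e=0,\qquad h\circ e=-2e,\qquad e\circ h=-4e .
\end{equation}
Adapted triples exist if and only if $\Phi_i$ is diagonalizable with a double eigenvalue. For an adapted triple, the only nonzero values of $\B_i$ on the basis are $\B_i(e,f)$ and $\B_i(h,h)=-4\B_i(e,f)$.

\begin{thm}\label{thm:ss}
The bialgebra structures on $A=S_1\oplus\dots\oplus S_n$ are exactly the pairs $(0,\delta_r)$ with
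\begin{equation}\label{eq:list}
r=\sum_{p\in\Pi}\gamma_p\,r_p+\sum_{p,q\in\Pi\sqcup J}\lambda_{pq}\,x_p\otimes x_q+\sum_{j,k\in N}\mu_{jk}\,e_j\otimes e_k,
\end{equation}
where the data are chosen as follows.
\begin{enumerate}
\item The set $\{1,\dots,n\}$ is partitioned into a subset $J$ and a family $\Pi$ of nonempty subsets, called chains. Each chain is given a total order $\prec$.
\item For each chain $p$ we choose $\gamma_p\in\K^\times$ and an adapted triple $(e_k,h_k,f_k)$ in $S_k$ for every $k\in p$. We put
\[
x_p=\sum_{k\in p}h_k,\qquad
r_p=\sum_{k\in p}e_k\wedge f_k+\sum_{\substack{k,l\in p\\ l\prec k}}\Big(2e_k\wedge f_l+\tfrac14h_l\wedge h_k\Big).
\]
\item For each $j\in J$ we choose an eigenvector $x_j$ of $\Phi_j$. We choose a subset $N\subset J$ and, for $j\in N$, a vector $e_j$ such that $(x_j,e_j)$ is an adapted pair.
\item The matrices $(\lambda_{pq})$ and $(\mu_{jk})$ are skew-symmetric, and
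\begin{equation}\label{eq:cond}
\mu_{jk}(\lambda_{jq}+\lambda_{kq})=0,\qquad j,k\in N,\ q\in\Pi\sqcup J .
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}
\begin{enumerate}
\item If every $\Phi_i$ has three distinct eigenvalues, then the bialgebra structures on $A$ are given by $r=\sum_{i,j}\lambda_{ij}x_i\otimes x_j$, with $x_i$ an eigenvector of $\Phi_i$ and $(\lambda_{ij})$ skew-symmetric.
\item $C(\K,\Phi)$ has a nonzero bialgebra structure if and only if $\Phi$ is diagonalizable with a double eigenvalue. In that case the structures are given by $r=\gamma\, e\wedge f$, where $\gamma\in\K$ and $(e,h,f)$ is an adapted triple.
\item Let $U$ be an APLP algebra with $(U,\cdot)\cong\K^m$. Every bialgebra structure on $U\oplus A$ is the direct sum of the zero structure on $U$ and a structure from Theorem~\ref{thm:ss}.
\end{enumerate}
\end{cor}

\begin{proof}
The first two statements are special cases of Theorem~\ref{thm:ss}. For the third we use induction on $m$. Let $\varepsilon$ be a primitive idempotent of $U$. By Lemma~\ref{lem:idem} and Proposition~\ref{pro:twisted}, the bialgebra is a twisted sum $\K\varepsilon\bowtie_\theta A'$. The structure on $\K\varepsilon$ is zero by Theorem~\ref{thm:unital}. By induction the commutative product of $(A')^*$ is zero. So every homomorphism $(A')^*\to\K\varepsilon$ vanishes, and $\theta=0$.
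\end{proof}

\subsection{Solvable Lagrangian subalgebras}

\begin{lem}\label{lem:sub}
Let $\fq\subset S_i$ be closed under $\circ$ and solvable as a Lie algebra. Then $\fq$ is zero, or a line $\K x$ with $x\circ x\in\{0,x\}$, or the span of an adapted pair $(h,e)$. In the last case its $\B_i$-orthogonal space is $\K e$.
\end{lem}

\begin{proof}
Only the case $\dim\fq=2$ needs an argument. Then $\fq$ is a Borel subalgebra. By Eq.~\eqref{eq:circ}, its $\B_i$-orthogonal line is stable under $\ad(\fq)$, so it equals $[\fq,\fq]=\K e$. Thus $(\Phi_ie,\fq)=0$, which means that $\Phi_ie\in\K e$. As explained before Eq.~\eqref{eq:borel}, $\fq$ is then spanned by an adapted pair.
\end{proof}

The following proposition is proved in the Appendix.

\begin{pro}\label{pro:zero}
Every tensor \eqref{eq:list} with $\Pi=\emptyset$ solves Eq.~\eqref{eq:mybe} with $d=0$. Conversely, let $R$ be a skew solution with $d=0$ whose image projects into a solvable Lie subalgebra of each $S_i$. Then $r$ has the form \eqref{eq:list} with $\Pi=\emptyset$. If the projection to $S_i$ lies in $\K x$ for an eigenvector $x$, then one may take $x_i=x$ and $i\notin N$.
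\end{pro}

For $d=(d_1,\dots,d_n)$ put $I=\{i:d_i\neq0\}$ and $J=\{j:d_j=0\}$. For $i\in I$ choose $c_i$ with $c_i^2=d_i$. The map $u+u'\eta\mapsto(u+c_iu',u-c_iu')$ identifies $S_i\oplus S_i\eta$ with a sum $S_i^+\oplus S_i^-$ of two copies of $S_i$. The form becomes $\frac1{2c_i}(\B_i\oplus-\B_i)$, and $S_i$ becomes the diagonal. Changing the sign of $c_i$ interchanges $S_i^+$ and $S_i^-$. The indecomposable summands of the Lie algebra $D(d)$ are the $S_i^\pm$ with $i\in I$ and the $S_j\oplus S_j\eta$ with $j\in J$.

\begin{pro}\label{pro:solv}
If $R$ is a skew solution of Eq.~\eqref{eq:mybe} and $W$ is solvable, then $r$ has the form \eqref{eq:list}, the chains being the one-element subsets of $I$, with $c_i=\gamma_i\B_i(e_i,f_i)$. Conversely, every such tensor is a solution.
\end{pro}

\begin{proof}
Let $i\in I$. The projection $\fq$ of $W$ to $S_i^\pm$ is solvable and closed under $\circ$. The orthogonal space of $\fq$ in $S_i^\pm$ is orthogonal to $W$. So it lies in $W$, and hence in $\fq$. Therefore $\dim\fq=2$.

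By Lemma~\ref{lem:sub}, $W$ contains elements $(e_i,0)$ and $(0,f_i)$ of $S_i^+\oplus S_i^-$, where $e_i$ and $f_i$ are isotropic eigenvectors of $\Phi_i$. They are not proportional, because $W\cap A=0$. After scaling, they belong to an adapted triple $(e_i,h_i,f_i)$. Membership in $W$ means that
\[
Re_i=c_ie_i,\qquad Rf_i=-c_if_i .
\]
Let $R_0$ be the operator which has these values, kills each $h_i$, and kills $S_j$ for $j\in J$. Its tensor is $\sum_{i\in I}\gamma_i\,e_i\wedge f_i$. Checking on the bases $e_i,h_i,f_i$ shows that $R_0$ solves Eq.~\eqref{eq:mybe} with the given $d$.

Now let $R'$ be any skew operator which kills all $e_i,f_i$ with $i\in I$. Equivalently, its image projects into $\K h_i$ for each $i\in I$. Then $R_0$ commutes with $\ad(R'v)$ for all $v$. Moreover $[R_0u,v]+[u,R_0v]$ lies in the span of these $e_i,f_i$, so $R'$ kills it. Hence the mixed terms cancel when $R_0+R'$ is substituted in Eq.~\eqref{eq:mybe}. It follows that $R_0+R'$ is a solution for $d$ if and only if $R'$ is a solution for $0$.

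For $j\in J$, the projection to $S_j$ of the image of $R'=R-R_0$ is a quotient of $W$, so it is solvable. Both assertions now follow from Proposition~\ref{pro:zero}.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
By Corollary~\ref{cor:mybe}, we have to find the Lagrangian subalgebras $W\subset D=D(d)$ with $W\cap A=0$.

\emph{Step 1: the perfect part of $W$.} Apply Theorem~\ref{thm:pair} to the Lagrangian subalgebra $W$. Split its summand of current type further by the primitive idempotents of its coefficient algebra. Then $D$ is an orthogonal sum of ideals, and $W$ splits accordingly. In one of these ideals, say $\overline D$, the part $\overline W$ of $W$ is solvable. In each of the others we have $W'=(F')^3\subset(E')^3=D'$, with $F'$ local and containing the unit of $E'$.

Since $D$ is perfect, a direct summand $D'$ is a sum of some of the indecomposable summands listed above. Suppose that it consists of $m_1$ summands $S_i^\pm$ and $m_2$ summands $S_j\oplus S_j\eta$. Its solvable radical $\mathfrak r$ is the sum of the corresponding $S_j\eta$. We have $W'=S\oplus(W'\cap\mathfrak r)$, where $S=\K^3\otimes1$ maps isomorphically onto every simple quotient of $D'$. Counting dimensions gives
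\[
\tfrac32m_1+3m_2=\dim W'\le3+3m_2,
\]
so $m_1\in\{0,2\}$.

If $m_1=0$, then $W'\cap A=0$ makes $W'$ the graph of a skew operator on a sum of some $S_j$. The rank of this operator is $\dim W'/(W'\cap\mathfrak r)=3$, which is impossible. If $m_1=2$, then $\mathfrak r\subset W'$. So $S$ is orthogonal to $\mathfrak r$, which forces $m_2=0$. Thus each $W'$ is the graph of a Lie algebra isomorphism between two of the summands $S_i^\pm$.

\emph{Step 2: chains.} These graphs link the indices in $I$ into paths and cycles. The composite of the isomorphisms around a cycle is an automorphism of $\slt$, so it fixes a nonzero vector. This would give a nonzero element of $W\cap A$. Hence there are only paths. They are our chains, an unlinked index being a chain with one element.

Choose the signs of the $c_k$ so that, along each chain, $W$ contains the graph of an isomorphism from $S_k^+$ to $S_{k'}^-$, where $k'$ is the successor of $k$. Use these isomorphisms to identify all $S_k$, $k\in p$, with one Lie algebra $S_p$. Isotropy of the graphs says that $\B_p=\B_k/c_k$ does not depend on $k\in p$. In particular these identifications preserve $\circ$.

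The ideal $\overline D$ consists of the summands $S_j\oplus S_j\eta$ and, for each chain, of $S_k^+$ for its last element and $S_k^-$ for its first element. So $\overline D$ is the algebra $D(\bar d)$ attached to
\[
\overline A=\bigoplus_{p\in\Pi}S_p\oplus\bigoplus_{j\in J}S_j,
\]
with the forms $\B_p$ and $\B_j$, and with $c_p=1$ and $\bar d_j=0$. The projection to $\overline D$ maps $W\cap A$ bijectively onto $\overline W\cap\overline A$. Hence $\overline W$ corresponds to a solution $\overline R$ on $\overline A$. Its tensor $\bar r$ is described by Proposition~\ref{pro:solv}.

\emph{Step 3: the tensor.} Let $u\in A$, and fix a chain $p$. The element $Ru+u\eta$ lies in $W$, so $(Ru)_k+c_ku_k=(Ru)_{k'}-c_{k'}u_{k'}$ for successive $k,k'\in p$. Therefore
\[
(Ru)_k=z_p+\sum_{l\prec k}c_lu_l-\sum_{l\succ k}c_lu_l
\]
for some $z_p\in S_p$ independent of $k$. The two components at the ends of the chain are $z_p\pm\sum_{l\in p}c_lu_l$.

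Let $\iota:\overline A\to A$ be diagonal on each chain and the identity on each $S_j$. Its adjoint satisfies $(\iota^*u)_p=\sum_{l\in p}c_lu_l$. So $z_p=(\overline R\iota^*u)_p$, and likewise $(Ru)_j=(\overline R\iota^*u)_j$ for $j\in J$. In terms of tensors,
\[
r=(\iota\otimes\iota)\bar r-\sum_{p\in\Pi}\ \sum_{\substack{k,l\in p\\ l\prec k}}(C_{lk}-C_{kl}),
\]
where $C_{lk}\in S_l\otimes S_k$ is the tensor inverse to the form $\B_p$.

The adapted triple of $S_p$ gives an adapted triple in each $S_k$, $k\in p$, and $\gamma_p=1/\B_p(e,f)$. Thus
\[
C_{lk}-C_{kl}=\gamma_p\Big(e_l\wedge f_k+f_l\wedge e_k-\tfrac14h_l\wedge h_k\Big).
\]
The term $\gamma_p\,e\wedge f$ of $\bar r$ contributes $\gamma_p\sum_{k,l\in p}e_k\wedge f_l$. Combining these terms gives $\gamma_pr_p$. The remaining terms of $\bar r$ give the other two sums in Eq.~\eqref{eq:list}.

\emph{Step 4: the converse.} Given data as in the theorem, put $c_k=\gamma_p\B_k(e_k,f_k)$ for $k\in p$. Identify the $S_k$ in a chain by means of their triples. Then $\B_k/c_k$ does not depend on $k\in p$, so the graphs in Step 2 are Lagrangian subalgebras of the corresponding ideals. Proposition~\ref{pro:solv} provides $\overline W$. The sum of $\overline W$ and these graphs is a Lagrangian subalgebra complementary to $A$. By Step 3 its tensor is \eqref{eq:list}.
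\end{proof}

\section*{Appendix: Proof of Proposition~\ref{pro:zero}}

Let $R$ be skew with image $\fh$, so that $\ker R=\fh^\perp$. The formula $\omega(Rx,v)=\B_A(x,v)$ defines a nondegenerate skew form on $\fh$, and $r\in\fh\otimes\fh$ is its inverse up to sign. Pair Eq.~\eqref{eq:mybe} for $d=0$ with a third vector and use Eq.~\eqref{eq:circ}. This gives the equivalent equation
\[
\B_A([Rx,Ry],z)+\B_A(Rx\circ Rz,y)-\B_A(Ry\circ Rz,x)=0 .
\]
Taking $x\in\ker R$ shows that $\fh$ must be closed under $\circ$. So $R$ is a solution if and only if $\fh$ is closed under $\circ$ and
\begin{equation}\tag{A}\label{eq:omega}
\omega(w,[u,v])+\omega(v,u\circ w)-\omega(u,v\circ w)=0,\qquad u,v,w\in\fh .
\end{equation}

Suppose that $R$ is a solution as in the proposition. The projections $\fq_i\subset S_i$ of $\fh$ are described by Lemma~\ref{lem:sub}.

\emph{No $\fq_i$ is spanned by a nonzero idempotent for $\circ$.} Let $\mathfrak e\cong\K^m$ be the sum of such $\fq_i$, and suppose that $m>0$. By Eq.~\eqref{eq:borel}, the element $(u\circ u)\circ(u\circ u)$ lies in $\mathfrak e$ for all $u\in\fh$, and it is nonzero for some $u$. So the subalgebra $\fh\cap\mathfrak e$ of $\K^m$ contains a nonzero idempotent $\varepsilon$.

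The map $\pi(u)=u\circ\varepsilon=\varepsilon\circ u$ is a projection of $\fh$. Eq.~\eqref{eq:omega} with $v=w=\varepsilon$ gives $\omega(\varepsilon,u+\pi u)=0$ for all $u\in\fh$. As $\id+\pi$ is invertible, this contradicts the nondegeneracy of $\omega$.

\emph{The splitting of $\fh$.} Let $N=\{i:\dim\fq_i=2\}$, and for $i\in N$ let $(x_i,e_i)$ be an adapted pair spanning $\fq_i$. For $i\notin N$ choose any eigenvector $x_i$ with $\fq_i\subset\K x_i$. Let $\ft$ be the span of all the $x_i$, and let $\fn$ be the span of the $e_i$. By Eq.~\eqref{eq:borel}, for $y,y'\in\ft$ and $z,z'\in\fn$,
\begin{equation}\tag{B}\label{eq:table}
y\circ y'=z\circ z'=0,\qquad y\circ z=-[y,z],\qquad z\circ y=-2[y,z].
\end{equation}
For $u=y+z$ in a dense open subset of $\fh$, the operator $\ad(u)$ is invertible on $\fn$. It preserves $\fh\cap\fn$, and $[u,z]=-\frac13u\circ u$ lies in $\fh\cap\fn$. Hence $z\in\fh$. Therefore $\fh=\fh_{\ft}\oplus\fh_{\fn}$, where $\fh_{\ft}=\fh\cap\ft$ and $\fh_{\fn}=\fh\cap\fn$.

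For $y\in\fh_\ft$ and $z\in\fh_\fn$, Eq.~\eqref{eq:omega} at $(y,z,y)$ reads $3\omega(y,[y,z])=0$. Since $[y,\fh_\fn]=\fh_\fn$ for generic $y$, we get $\omega(\fh_\ft,\fh_\fn)=0$. Thus $r=r_\ft+r_\fn$, where
\[
r_\ft=\sum_{i,j}\lambda_{ij}x_i\otimes x_j,\qquad r_\fn=\sum_{j,k\in N}\mu_{jk}e_j\otimes e_k .
\]

\emph{The remaining condition.} Now let $r=r_\ft+r_\fn$ be any skew tensor of this shape. Let $\fh_\ft$ and $\fh_\fn$ be the images of its two parts; they are $\omega$-orthogonal. By Eq.~\eqref{eq:table}, $\fh=\fh_\ft\oplus\fh_\fn$ is closed under $\circ$ if and only if $[\fh_\ft,\fh_\fn]\subset\fh_\fn$.

In that case, for arguments taken from $\fh_\ft$ and $\fh_\fn$, Eq.~\eqref{eq:omega} holds term by term unless exactly two arguments lie in $\fh_\fn$. Its left side is skew in $u,v$. At $(y,z,z')$ and at $(z,z',y)$ it equals $-1$ and $2$ times
\[
\omega([y,z],z')+\omega(z,[y,z']),
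\]
respectively. So $r$ is a solution if and only if $\ad(\fh_\ft)$ preserves $\fh_\fn$ and the form $\omega$ on it. This says exactly that $r_\fn$ is invariant under $\ad(\fh_\ft)$.

The space $\fh_\ft$ is spanned by the vectors $\sum_i\lambda_{iq}x_i$. Such a vector multiplies $e_j\otimes e_k$ by $2(\lambda_{jq}+\lambda_{kq})$. Hence the condition is Eq.~\eqref{eq:cond}, and both directions of the proposition follow. \hfill$\Box$

\end{document}
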